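\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\ZF}{\textup{ZF}}
\newcommand{\AC}{\textup{AC}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\var}{var}
\newcommand{\mn}{\par\medskip\noindent}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Integer parts, coefficient fields\\ and the Axiom of Choice%
\footnote{2020 Mathematics Subject Classification: Primary: 03E25, 12J15;
Secondary: 03C64, 12J10, 13F30.
{\it Key words:} Axiom of Choice, real closed field, integer part,
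truncation closed embedding, coefficient field.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much choice is needed for several basic theorems on valued
fields. We show that over \ZF, the theorem of Mourgues and Ressayre that
every real closed field has an integer part is equivalent to the Axiom of
Choice. This remains true if the theorem is restricted to subfields of power
series fields which contain all constants and monomials. We prove the same
equivalence for the existence of value group sections in real closed fields,
for Ressayre's theorem on exponential integer parts, for Kaplansky's
embedding theorem, and for Cohen's structure theorem for complete discrete
valuation rings. In contrast, the existence of residue field sections for
the natural valuation does not imply the Axiom of Choice.
\end{abstract}

\section{Introduction}
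A subring $Z$ of an ordered field $K$ is an {\bf integer part} of $K$ if it
has no element strictly between $0$ and $1$, and each $x\in K$ lies in an
interval $[m,m+1)$ with $m\in Z$. This $m$ is unique, and we denote it by
$\lfloor x\rfloor$. By a theorem of Shepherdson \cite{Sh}, the models of Open
Induction correspond to the integer parts of real closed fields. Boughattas
\cite{Bo} constructed ordered fields without an integer part, whereas
Mourgues and Ressayre \cite{MR} proved that a real closed field $K$ always has
one. Their proof has three steps (see Section~\ref{valued} for the
terminology). They choose a section of the residue field $k$ of the natural
valuation, then a section of its value group $G$, and finally a truncation
closed embedding of $K$ in the power series field $k((G))$. The elements whose
image has negative support form a complement to the valuation ring, and adding
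$\Z$ to this complement gives an integer part. Each of the three steps uses
the Axiom of Choice (\AC).

\mn
Carl \cite{Ca} showed that some choice is indispensable. He constructed a
model of \ZF{} containing a real closed field without an integer part, and he
showed that the existence of value group sections and of residue field
sections cannot be proved in \ZF{} either. This leaves open how strong the
three statements are. Do they follow from a weak principle, such as the
Boolean Prime Ideal Theorem, or do they imply \AC? The same can be asked about
two older theorems: Kaplansky's embedding theorem for valued fields \cite{Ka},
and Cohen's structure theorem \cite{Co}. For each of these five statements we
decide whether it implies \AC.

\mn
{\it We work in \ZF{} throughout. The Axiom of Choice is used only where it is
named as a hypothesis.}

\mn
Our main tool is a valued field attached to a family $(Y_i)_{i\in I}$ of
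disjoint nonempty sets (cf.\ Definition~\ref{E}). It is generated by a
uniformizer $t$ and the elements
\[
z_y=c_i+c_y\,t\qquad(i\in I,\ y\in Y_i),
\]
where the $c_i$ and $c_y$ are algebraically independent. The residue $c_i$ is
determined by $i$ alone. However, every lift of $c_i$, even to an algebraic
extension, involves a nonempty finite set of generators $z_y$ with $y\in Y_i$
(cf.\ Proposition~\ref{lifts}). An integer part produces all these lifts at
once.

\mn
In Section~\ref{rcf} we deduce that {\it the theorem of Mourgues and Ressayre
is equivalent to \AC} (cf.\ Theorem~\ref{main}). The fields used in the proof
come with both sections and with an embedding in $k((G))$. Hence the passage
from an arbitrary embedding to a truncation closed one already needs all of
\AC. The existence of value group sections is also equivalent to \AC. Both
equivalences persist for the models of any fixed o-minimal theory of fields in
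a countable language (cf.\ Theorem~\ref{omin}), which settles the strength of
Ressayre's theorem on exponential integer parts (cf.\ Corollary~\ref{exp}).
Carl's third statement behaves differently: the existence of residue field
sections for the natural valuation does not imply \AC{} (cf.\
Theorem~\ref{rfs}). In Section~\ref{cohen} we show that the theorems of
Kaplansky and Cohen are equivalent to \AC, the latter already for discrete
valuation rings of any one characteristic (cf.\ Theorem~\ref{ck}).

\mn
Two ideas in our proofs have been used before. Blass \cite{Bl} derived \AC{}
from the existence of bases of vector spaces by working over a suitable
subfield of a rational function field and reading off finite sets of
variables. We do the same with residues and their lifts. For the reduction to
linearly ordered families in Lemma~\ref{reduce}, compare Truss \cite{Tr}. Note
also that the existence of complements to arbitrary subspaces of vector spaces
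has long been known to imply \AC{} (see Bleicher \cite{Ble} and
Theorem~\ref{jech} below). Here we only have complements to one kind of
subspace, the valuation ring of a real closed field.

\mn
Two questions remain. We identify the exact strength of the statement on
residue field sections only under the assumption that $\R$ can be
well-ordered. And we do not know whether \AC{} follows from the existence of
integer parts in those real closed fields whose valuation ring has an additive
complement.

\section{Preliminaries}
\subsection{Selectors}
Let $\pi:Y\to I$ be a surjection, with fibres $Y_i:=\pi^{-1}(i)$. We always
assume that $Y$ and $I$ are disjoint, and we write $J:=I\cup Y$.

\begin{definition}
A {\bf selector} for $\pi$ is a map assigning to each $i\in I$ an element of
$Y_i$. A {\bf multiple selector} is a map assigning to each $i\in I$ a
nonempty finite subset of $Y_i$. We call $\pi$ {\bf orderable} if $J$ can be
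linearly ordered.
\end{definition}

If $\pi$ is orderable, then a multiple selector yields a selector, by taking
least elements. We will use the following classical result
(\cite{J}, Theorem~9.1).

\begin{thm}\label{jech}
Each of the following statements is equivalent to \AC.
\begin{enumerate}
\item Every surjection has a multiple selector.
\item Every linearly ordered set can be well-ordered.
\end{enumerate}
\end{thm}

The first statement is the Axiom of Multiple Choice, written for disjoint
families. An ordered field can only encode orderable surjections, so we need
to know that these suffice.

\begin{lemma}\label{reduce}
If every orderable surjection has a selector, then \AC{} holds.
\end{lemma}
\begin{proof}
Let $X$ be a nonempty linearly ordered set. Let $I$ consist of all maps from
an ordinal to $X$ which are injective but not surjective. Their domains are
bounded by the Hartogs number of $X$, so $I$ is a set. Order $I$ by comparing
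domains first and, for equal domains, the values at the first argument where
the two maps differ. This is a linear order. Let
\[
Y:=\{(s,x)\in I\times X:\ x\text{ is not in the range of }s\},
\]
ordered lexicographically. The projection $Y\to I$ is an orderable
surjection. A selector gives a map $g:I\to X$ such that $g(s)$ is never in the
range of $s$. Define $x_\alpha:=g\bigl((x_\beta)_{\beta<\alpha}\bigr)$ by
recursion, as long as the $x_\beta$ with $\beta<\alpha$ do not exhaust $X$.
The $x_\alpha$ are distinct, so the recursion stops, and it well-orders $X$.
Now apply Theorem~\ref{jech}.
\end{proof}

\subsection{Valued fields}\label{valued}
For a valuation $w$ on a field $K$, we denote by $\cO_w$ the valuation ring,
by $wK$ the value group, and by $Kw$ the residue field. If $K$ is algebraic
over a subfield $E$, then $Kw$ is algebraic over $Ew$. A {\bf value group
section} is a homomorphism $\sigma:wK\to K^\times$ with $w(\sigma g)=g$ for all
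$g$. A {\bf residue field section} is a ring homomorphism $Kw\to\cO_w$ which
is right inverse to the residue map. Its image is called a {\bf coefficient
field}. The {\bf natural valuation} of an ordered field is always denoted by
$v$. Its valuation ring consists of the finite elements, and its residue field
is a subfield of $\R$.

For a field $k$ and an ordered abelian group $G$, the {\bf power series field}
$k((G))$ consists of the formal sums $\sum_{g\in G}a_gt^g$ with $a_g\in k$ and
well-ordered support. It is valued by the least element of the support. If $k$
is ordered, then $k((G))$ is ordered by the sign of the leading coefficient.
The subfield generated by $k$ and the monomials $t^g$ is denoted by $k(G)$. An
embedding in $k((G))$ is {\bf truncation closed} if its image contains,
together with $\sum_g a_gt^g$, the series $\sum_{g<h}a_gt^g$ for all $h\in G$.

\begin{remark}\label{absolute}
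A well-orderable structure in a countable language has a copy in $L[A]$ for
some set $A$ of ordinals, and $L[A]$ satisfies \AC. Hence the usual algebraic
and model theoretic facts are available for such structures, in particular
for countable ones.

For example, $k((G))$ is a field, and it is real closed if $k$ is real closed
and $G$ is divisible. Indeed, the coefficients and exponents of finitely many
series form well-orderable sets. So these series lie in $k'((G'))$ for a
well-orderable subfield $k'$ and a well-orderable subgroup $G'$, which can be
taken real closed and divisible if $k$ and $G$ are. Choose $A$ to code $k'$,
$G'$ and the given series. The products, inverses and roots found in $L[A]$
are power series in the real world as well, since their supports are
order-isomorphic to ordinals.
\end{remark}

\subsection{The variables of an algebraic element}
\begin{lemma}\label{var}
Let $F\subseteq\Omega$ be fields, and let $(x_j)_{j\in N}$ be a family in
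$\Omega$ which is algebraically independent over $F$. Let $a\in\Omega$ be
algebraic over $F(x_j:j\in N)$. Then there is a least set $S\subseteq N$ such
that $a$ is algebraic over $F(x_j:j\in S)$, and this set is finite.
\end{lemma}
\begin{proof}
Let $P$ be the minimal polynomial of $a$ over $F(x_j:j\in N)$. Let $S$ be the
finite set of those $j$ for which some coefficient of $P$, as a rational
function, depends on $x_j$. Then $a$ is algebraic over $F(x_j:j\in S)$.
Suppose that $a$ is algebraic over $F(x_j:j\in S')$. Its minimal polynomial
over this field remains irreducible in a purely transcendental extension, so
it equals $P$. Therefore $S\subseteq S'$.
\end{proof}

We write $\var(a)$ for this set. Since it is determined by $a$, no choice is
involved in forming $\var(a_i)$ for all members of a family $(a_i)$.

\section{The valued field of a surjection}\label{field}
Throughout this section, we fix a surjection $\pi:Y\to I$, fields
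$F\subseteq C$, and a family $(c_j)_{j\in J}$ in $C$ which is algebraically
independent over $F$. Let $w$ be the valuation of $C((\Q))$, and write
$t:=t^1$. We identify the residue fields of subfields of $C((\Q))$ with
subfields of $C$.

\begin{definition}\label{E}
For $y\in Y$, set $z_y:=c_{\pi(y)}+c_y\,t$. Define
\[
E:=F(t)(z_y:y\in Y)\subseteq C((\Q)).
\]
Let $D\subseteq C$ be the field generated over $F$ by the elements $c_i$ with
$i\in I$ and the differences $c_y-c_{y'}$ with $\pi(y)=\pi(y')$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item The family $(z_y)_{y\in Y}$ is algebraically independent over $F(t)$.
\item We have $wE=\Z$ and $Ew=D$.
\item If $y\in Y_i$, then $c_y$ is transcendental over
$D(c_j:j\in J\setminus Y_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ \ Since $t$ is transcendental over $C$, the $c_j$ are algebraically
independent over $F(t)$. So the $c_y$ are algebraically independent over
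$F(t)(c_i:i\in I)$. Over this field, $z_y$ is a nonconstant affine function of
$c_y$.
\mn
2.\ \ The residue of $z_y$ is $c_{\pi(y)}$, and
$(z_y-z_{y'})/t=c_y-c_{y'}$ if $\pi(y)=\pi(y')$. Hence $D\subseteq Ew$.
Conversely, each element of $E$ lies in $E_S:=F(t)(z_y:y\in S)$ for some finite
$S\subseteq Y$. For each of the finitely many $i\in\pi(S)$, pick
$y(i)\in S\cap Y_i$. Then $E_S$ is generated over $F(t)$ by the elements
\[
z_{y(i)}\quad\text{and}\quad (z_y-z_{y(i)})/t
\qquad\bigl(i\in\pi(S),\ y\in S\cap Y_i,\ y\ne y(i)\bigr).
\]
They have value $0$, and their residues $c_i$ and $c_y-c_{y(i)}$ are
algebraically independent over $F=F(t)w$. Therefore the value of a polynomial
in these generators is the least value of its coefficients. It follows that
$wE_S=\Z$, and that $E_Sw$ is generated over $F$ by these residues. Thus
$E_Sw\subseteq D$.
\mn
3.\ \ The field in question is generated over $F$ by the $c_j$ with
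$j\notin Y_i$ and the $c_{y'}-c_y$ with $y'\in Y_i\setminus\{y\}$. Together
with $c_y$, these elements are algebraically independent over $F$.
\end{proof}

For the rest of this section, let $K$ be an algebraic extension of $E$ inside
$C((\Q))$. There are two ways of obtaining a multiple selector from $K$. The
first is to lift residues.

\begin{proposition}\label{lifts}
Suppose that there is a family $(a_i)_{i\in I}$ in $K$ with $w(a_i-c_i)>0$ for
all $i$. Then $\pi$ has a multiple selector.
\end{proposition}
\begin{proof}
By part 1 of Lemma~\ref{basic}, we may form $\var(a_i)\subseteq Y$ with respect
to the family $(z_y)$ over $F(t)$. We claim that
$i\mapsto\var(a_i)\cap Y_i$ is a multiple selector.

Suppose that $\var(a_i)\cap Y_i=\emptyset$, and set
$F_i:=F(c_j:j\in J,\ j\neq i)$. Every $z_y$ with $y\notin Y_i$ lies in
$F_i(t)$. Hence $a_i$ is algebraic over $F_i(t)$. The residue field of $F_i(t)$
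is $F_i$, so the residue of $a_i$ is algebraic over $F_i$. But this residue is
$c_i$, a contradiction.
\end{proof}

The second way uses elements of $C$ which lie outside the residue field of
$K$.

\begin{lemma}\label{shift}
Suppose that there is a family $(b_i)_{i\in I}$ in $C$ such that $b_i-c_y$ is
algebraic over $D$ whenever $y\in Y_i$. Then $\pi$ has a multiple selector.
\end{lemma}
\begin{proof}
Each $b_i$ is algebraic over $F(c_j:j\in J)$. Form $\var(b_i)\subseteq J$ with
respect to the family $(c_j)$ over $F$. If $\var(b_i)$ did not meet $Y_i$, then
for $y\in Y_i$ the element $c_y=b_i-(b_i-c_y)$ would be algebraic over
$D(c_j:j\in J\setminus Y_i)$. This contradicts part 3 of Lemma~\ref{basic}. So
$i\mapsto\var(b_i)\cap Y_i$ is a multiple selector.
\end{proof}

\begin{proposition}\label{constant}
Suppose that the residue map of $(K,w)$ extends to an additive map
$\ell:K\to Kw$. Then $\pi$ has a multiple selector.
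\end{proposition}
\begin{proof}
For $y,y'\in Y_i$ we have
\[
\ell(z_y/t)-\ell(z_{y'}/t)=\ell(c_y-c_{y'})=c_y-c_{y'}.
\]
Hence $b_i:=c_y-\ell(z_y/t)$ does not depend on the element $y\in Y_i$.
Further, $b_i-c_y$ lies in $Kw$, which is algebraic over $Ew=D$. Now apply
Lemma~\ref{shift}.
\end{proof}

\section{Real closed fields}\label{rcf}
\subsection{Integer parts and complements}\label{ip}
In this subsection, $k$ denotes the field of real algebraic numbers. We call a
real closed field $K$ {\bf presented} if
\[
k(G)\subseteq K\subseteq k((G))
\]
for some divisible ordered abelian group $G$. The natural valuation of such a
field has residue field $k$ and value group $G$. Both sections are given, and
so is an embedding in $k((G))$.

Let $\pi:Y\to I$ be an orderable surjection, and fix a linear order on $J$. Let
$\Gamma$ be the $\Q$-vector space with basis $(\gamma_j)_{j\in J}$, ordered by
the sign of the first nonzero coordinate. Set $C:=k((\Gamma))$, and let
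$s_j\in C$ be the monomial with exponent $\gamma_j$. We apply the construction
of Section~\ref{field} to
\[
F:=\Q(s_j:j\in J),\qquad c_j:=\exp(s_j)=\sum_{n\ge0}\frac{s_j^n}{n!}\,.
\]
The $c_j$ are algebraically independent over $F$, because the power series
$\exp(n_1X_1+\dots+n_rX_r)$ with distinct tuples $(n_1,\dots,n_r)$ are linearly
independent over $\Q[X_1,\dots,X_r]$.

We have $C((\Q))=k((G))$, where $G:=\Q\times\Gamma$ is ordered
lexicographically. By Remark~\ref{absolute}, this field is real closed. The
valuation $w$ is convex, that is, $\cO_v\subseteq\cO_w$.

\begin{definition}
Let $K_\pi$ be the relative algebraic closure of $E$ in $k((G))$.
\end{definition}

The field $K_\pi$ is real closed and contains $k$. Every monomial of $k((G))$
has a positive power which is a product of integral powers of $t$ and the
$s_j$. Hence $K_\pi$ contains all monomials, and so it is presented.

\begin{proposition}\label{Kpi}
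Each of the following conditions implies that $\pi$ has a selector.
\begin{enumerate}
\item $K_\pi$ has an integer part.
\item There is an additive subgroup $A$ of $K_\pi$ with $K_\pi=A\oplus\cO_v$.
\item $K_\pi$ has a truncation closed embedding in $k((G))$.
\item $(K_\pi,w)$ has a residue field section.
\end{enumerate}
\end{proposition}
\begin{proof}
As $\pi$ is orderable, it suffices in each case to find a family $(a_i)$ as in
Proposition~\ref{lifts}. Observe that for $y,y'\in Y_i$, the difference
\begin{equation}\label{close}
z_y/t-z_{y'}/t=\exp(s_y)-\exp(s_{y'})
\end{equation}
is infinitesimal. Observe also that if $m\in K_\pi$ and $m-z_y/t$ is finite,
then $w(tm-z_y)\geq1$, and hence $w(tm-c_i)>0$.
\mn
1.\ \ By \eqref{close}, any two elements of the set
$\{\lfloor z_y/t\rfloor:y\in Y_i\}$ differ by at most $1$. So this set has at
most two elements. Let $m_i$ be its least element, and take $a_i:=tm_i$.
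\mn
2.\ \ By \eqref{close}, the elements $z_y/t$ with $y\in Y_i$ all have the same
component $m_i$ in $A$. Take $a_i:=tm_i$.
\mn
3.\ \ Let $\varphi$ be such an embedding. It preserves the order, since $K_\pi$
is real closed. Thus $x\in\cO_v$ if and only if the support of $\varphi(x)$
contains no negative element. Let $A$ be the group of those $x$ for which the
support of $\varphi(x)$ contains only negative elements. Then
$A\cap\cO_v=\{0\}$, and truncating at $0$ shows that $A+\cO_v=K_\pi$. So we are
in case~2.
\mn
4.\ \ Let $a_i$ be the image of $c_i\in K_\pi w$ under the section.
\end{proof}

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item \AC.
\item Every real closed field has an integer part.
\item Every presented real closed field has an integer part.
\item In every presented real closed field, the valuation ring $\cO_v$ has an
additive complement.
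\item Every presented real closed field has a truncation closed embedding in
$k((G))$, where $G$ is its value group.
\item Every convex valuation on a real closed field has a residue field
section.
\end{enumerate}
\end{thm}
\begin{proof}
Assume \AC. Then 2, 3 and 5 hold by \cite{MR}, and 4 holds because $\cO_v$ is
a $\Q$-subspace. For 6, let $w$ be a convex valuation on a real closed field
$K$. Choose a transcendence basis of $Kw$ over $\Q$, and choose lifts of its
elements. A nonzero polynomial over $\Q$ in these lifts has nonzero residue, so
the lifts generate a subfield of $\cO_w$. Its relative algebraic closure in $K$
is a real closed field, which lies in $\cO_w$ because $\cO_w$ is integrally
closed. The ordered field $Kw$ is algebraic over the image of this real closed
field, and hence equal to it.

Conversely, each of the statements 2--6 applies to all fields $K_\pi$. By
Proposition~\ref{Kpi}, it implies that every orderable surjection has a
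selector. By Lemma~\ref{reduce}, \AC{} follows.
\end{proof}

\begin{remark}
Assuming \AC, truncation closed embeddings exist more generally for all
Henselian fields of residue characteristic $0$ that have both sections
(\cite{F}, Theorem~5.1; see also \cite{FKK}). This statement contains
statement 5 of Theorem~\ref{main}, so it is equivalent to \AC{} as well.
\end{remark}

\subsection{Value group sections and o-minimal expansions}
The fields $K_\pi$ have value group sections, so we need a second
construction to treat these. It works for any complete o-minimal theory $T$ in
a countable language which extends the theory of real closed fields. We fix
such a theory.

Recall that the definable closure $\dcl$ of any subset of a model of $T$ is an
elementary submodel, and that $\dcl$ has the exchange property (see \cite{vdD}
and \cite{PS}). These facts need no choice: the first comes from definable
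Skolem functions, and the second concerns only countable submodels.

\begin{definition}
A tuple $(a_1,\dots,a_n)$ in a model of $T$ is {\bf dominant} if each $a_m$ is
greater than all elements of $\dcl(a_1,\dots,a_{m-1})$.
\end{definition}

\begin{lemma}\label{dominant}
\begin{enumerate}
\item Dominant $n$-tuples exist, and they all have the same type.
\item A dominant tuple is $\dcl$-independent, and its subtuples are dominant.
\item If one entry of a dominant tuple is replaced by its square, then the new
tuple is dominant.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ \ Existence follows from the compactness theorem for countable languages.
By o-minimality, a definable subset of a model $M$ either contains a final
segment or is disjoint from one. So all elements greater than $M$ have the same
type over $M$. Now use induction on $n$.
\mn
2.\ \ Independence follows from the exchange property, and the second
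assertion from the definition.
\mn
3.\ \ We have $a_m^2>a_m>1$, and $a_m$ and $a_m^2$ are interdefinable.
\end{proof}

\begin{thm}\label{omin}
The following statements are equivalent.
\begin{enumerate}
\item \AC.
\item Every model of $T$ has an integer part.
\item The natural valuation of every model of $T$ has a value group section.
\end{enumerate}
In particular, \AC{} is equivalent to the existence of value group sections in
all real closed fields.
\end{thm}
\begin{proof}
Assume \AC. Then 2 holds by \cite{MR}. For 3, note that the positive elements
of a real closed field form a $\Q$-vector space under multiplication, and that
$v$ is a linear map from it onto the value group.

For the converse, let $\pi:Y\to I$ be an orderable surjection, and fix a linear
order on $J$. Take symbols $e_j$ for $j\in J$. Consider the expressions
$g(e_{j_1},\dots,e_{j_n})$, where $j_1<\dots<j_n$ and $g$ is a function
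definable in $T$ without parameters. Identify two expressions if the type of
dominant tuples says that they are equal, and interpret the language according
to that type. By parts 1 and 2 of Lemma~\ref{dominant}, this defines a
structure $\Omega$ which is a directed union of countable models of $T$ along
elementary embeddings. So $\Omega$ is a model of $T$, and the tuples
$(e_{j_1},\dots,e_{j_n})$ with increasing indices are dominant. Set
\[
u_y:=e_{\pi(y)}+1/e_y,\qquad K:=\dcl(u_y:y\in Y).
\]
Then $K$ is a model of $T$. Over $\{e_i:i\in I\}$, the element $u_y$ is
interdefinable with $e_y$. Hence the $u_y$ are $\dcl$-independent. By the
exchange property, for every $a\in K$ there is a least finite set
$S(a)\subseteq Y$ with $a\in\dcl(u_y:y\in S(a))$.

We claim that {\it if $a\in K$ and $v(a)=v(e_i)$ in $\Omega$, where $i\in I$,
then $S(a)$ meets $Y_i$.} If not, then $a=g(e_{j_1},\dots,e_{j_n})$, where no
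$j_m$ equals $i$. For some positive integer $N$ we have
\[
e_i/N<|g(e_{j_1},\dots,e_{j_n})|<Ne_i\,.
\]
By parts 1 and 3 of Lemma~\ref{dominant}, the same inequalities hold with
$e_i^2$ in place of $e_i$. Hence $e_i^2/N<|a|<Ne_i$, so that $e_i<N^2$. This
contradiction proves the claim.

The elements $u_y$ with $y\in Y_i$ differ from $e_i$ by infinitesimals, so they
all have the value $v(e_i)$. If $K$ has an integer part, let $a_i$ be the least
of the at most two elements $\lfloor u_y\rfloor$ with $y\in Y_i$. If $K$ has a
value group section $\sigma$, let $a_i:=\sigma(v(e_i))$. In both cases
$v(a_i)=v(e_i)$. By the claim, $i\mapsto S(a_i)\cap Y_i$ is a multiple
selector. Hence $\pi$ has a selector, and \AC{} follows from
Lemma~\ref{reduce}.
\end{proof}

An integer part of a real closed exponential field is {\bf exponential} if its
positive elements are closed under $x\mapsto2^x$. Ressayre \cite{Re} proved,
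using \AC, that every real closed exponential field has one.

\begin{corollary}\label{exp}
Ressayre's theorem is equivalent to \AC.
\end{corollary}
\begin{proof}
Let $T$ be the theory of $(\R,+,\cdot,<,2^x)$, as computed in the constructible
universe. There it is o-minimal by Wilkie's theorem \cite{W}. Completeness and
o-minimality of a theory are syntactic properties, so they hold in the real
world too. The models of $T$ are real closed exponential fields. Thus
Ressayre's theorem implies statement 2 of Theorem~\ref{omin}.
\end{proof}

\subsection{Residue field sections for the natural valuation}
By Theorem~\ref{main}, residue field sections for all convex valuations
require \AC. The residue field of the natural valuation is contained in $\R$,
and this limits the number of choices that a section can make. Consider the
following two statements.
\begin{itemize}
\item[(RS)] The natural valuation of every real closed field has a residue
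field section.
\item[(S$_\R$)] Every surjection from a linearly orderable set onto a subset of
$\R$ has a selector.
\end{itemize}

\begin{thm}\label{rfs}
\begin{enumerate}
\item \textup{(RS)} implies \textup{(S$_\R$)}.
\item If $\R$ can be well-ordered, then \textup{(S$_\R$)} implies
\textup{(RS)}.
\item If \ZF{} is consistent, then \textup{(RS)} does not imply \AC.
\end{enumerate}
\end{thm}
\begin{proof}
1.\ \ Let $\pi:Y\to I$ be a surjection with $Y$ linearly ordered and
$I\subseteq\R$. Von Neumann \cite{vN} gave an explicit algebraically
independent family of real numbers, indexed by the positive reals. From it we
obtain an algebraically independent family $(c_i)_{i\in I}$ of real numbers.
Let $\Gamma$ be the lexicographically ordered $\Q$-vector space with basis
$(\gamma_y)_{y\in Y}$. Set $F:=\Q$ and $C:=\R((\Gamma))$, and let $c_y$ be the
monomial with exponent $\gamma_y$. Form $E$ as in Definition~\ref{E}, and let
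$K$ be its relative algebraic closure in the real closed field $C((\Q))$.

For $y\in Y_i$, the residue of $z_y$ under $v$ is $c_i$. So (RS) gives a family
$(a_i)$ in $K$ with $v(a_i-c_i)>0$. We now repeat the proof of
Proposition~\ref{lifts} with $v$ in place of $w$. If $\var(a_i)$ does not meet
$Y_i$, then $a_i$ is algebraic over $F_i(t)$. The values of $t$ and of the
$c_y$ under $v$ are linearly independent over $\Q$. Hence the residue field of
$F_i(t)$ under $v$ is $\Q(c_j:j\in I,\ j\ne i)$, and $c_i$ is not algebraic
over it. This contradiction shows that $\pi$ has a multiple selector, and hence
a selector.
\mn
2.\ \ Let $K$ be real closed. Since $Kv\subseteq\R$ can be well-ordered, it has
a transcendence basis $B$ over $\Q$. The preimage of $B$ in $\cO_v$ is linearly
ordered, so (S$_\R$) provides lifts of the elements of $B$. These were the only
choices made in the proof of statement 6 of Theorem~\ref{main}.
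\mn
3.\ \ We use a standard model (see \cite{J}, Section~8.2). Start from a model
of \ZF{} with \AC{} and the Continuum Hypothesis. Add $\aleph_2$ Cohen subsets
of $\omega_2$ by conditions of size at most $\aleph_1$, and pass to the
symmetric submodel given by supports of size at most $\aleph_1$. In this
submodel \AC{} fails, but every family of $\aleph_1$ nonempty sets has a choice
function. No reals have been added, so $\R$ still has cardinality $\aleph_1$.
Hence (S$_\R$) holds, and (RS) holds by part~2.
\end{proof}

\section{The theorems of Cohen and Kaplansky}\label{cohen}
We now return to arbitrary surjections. A discrete valuation ring $R$ with
maximal ideal $\mathfrak m$ is {\bf complete} if the map
$R\to\varprojlim R/\mathfrak m^n$ is bijective. It is a {\bf Cohen ring} for
the prime $p$ if it is complete, has characteristic $0$, and $\mathfrak m=pR$.
The power series field $k((G,f))$ with {\bf factor set}
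$f:G\times G\to k^\times$ has the same additive group as $k((G))$, and its
multiplication is given by $t^gt^h=f(g,h)t^{g+h}$. Only its additive group
will matter here.

\begin{remark}\label{closure}
Let $V$ be a complete discrete valuation ring, and let $E$ be a subfield of
its quotient field which contains a uniformizer $t$ of $V$. Then
\[
R:=\bigcap_{n\geq 1}\bigl((E\cap V)+t^nV\bigr)
\]
is a complete discrete valuation ring with uniformizer $t$, and it has the same
residue field as $E$. No choice is needed for completeness: an element of
$\varprojlim R/t^nR$ determines a unique element of $V$, and this element lies
in $R$ by definition. We call $R$ the {\bf closure} of $E\cap V$.
\end{remark}

\begin{thm}\label{ck}
Let $q$ be $0$ or a prime, and let $p$ be a prime. The following statements are
equivalent.
\begin{enumerate}
\item \AC.
\item Every complete discrete valuation ring which contains a field of
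characteristic $q$ has a coefficient field.
\item If two Cohen rings for $p$ have the same residue field, then there is an
isomorphism between them which induces the identity on it.
\item Every valued field with value group $G$ and residue field $k$ of
characteristic $0$ has an embedding in some $k((G,f))$ which preserves values
and residues.
\end{enumerate}
\end{thm}
\begin{proof}
Assume \AC. Statements 2 and 3 are part of Cohen's structure theory \cite{Co}.
For 4, pass to a maximal immediate extension, which is isomorphic to some
$k((G,f))$ by Theorem~6 of \cite{Ka}.

For the converse, let $\pi:Y\to I$ be any surjection. By Theorem~\ref{jech}, it
suffices to show that each of 2, 3 and 4 yields a multiple selector for $\pi$.
In each case $F$ will be a prime field, the $c_j$ will be indeterminates, and
$C:=F(c_j:j\in J)$.
\mn
Assume 4, and take $F:=\Q$. By Lemma~\ref{basic}, we obtain an embedding
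$\varphi$ of $E$ in some $D((\Z,f))$. Let $\ell(a)$ be the constant term of
$\varphi(a)$. Then $\ell:E\to D$ is additive and extends the residue map. Now
apply Proposition~\ref{constant} with $K:=E$.
\mn
Assume 2, and let $F$ be the prime field of characteristic $q$. Let $R$ be the
closure of $E\cap C[[t]]$ in $C[[t]]$. By Lemma~\ref{basic} and
Remark~\ref{closure}, it is a complete discrete valuation ring with residue
field $D$. Let $D'\subseteq R$ be a coefficient field. Each $a\in E$ has a
unique expansion $a=\sum_{n\geq n_0}d_nt^n$ with $d_n\in D'$. Let $\ell(a)$ be
the residue of $d_0$. Again $\ell$ is additive and extends the residue map, so
Proposition~\ref{constant} applies.
\mn
Assume 3, and take $F:=\Fp$. Let $V$ be the $p$-adic completion of the
localization of $\Z[x_j:j\in J]$ at the prime ideal $(p)$. This is a Cohen ring
with residue field $C$, where $x_j$ has residue $c_j$. Set
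$\tilde z_y:=x_{\pi(y)}+p\,x_y$. Let $E_1:=\Q(\tilde z_y:y\in Y)$, and let
$E_2$ be the field generated by the $x_i$ with $i\in I$ and the differences
$x_y-x_{y'}$ with $\pi(y)=\pi(y')$. The proof of part 2 of Lemma~\ref{basic},
with the $p$-adically valued field $\Q$ in place of $F(t)$, shows that both
fields have residue field $D$. So the closures $R_1$ of $E_1\cap V$ and $R_2$
of $E_2\cap V$ are Cohen rings with residue field $D$.

Let $\psi:R_2\to R_1$ be an isomorphism which induces the identity on $D$. For
$i\in I$, let $b_i\in C$ be the residue of $(\psi(x_i)-x_i)/p\in V$. If
$y\in Y_i$, then $\psi(x_i)$ and $\tilde z_y$ are elements of $R_1$ with the
same residue. Hence
\[
\frac{\psi(x_i)-x_i}{p}-x_y=\frac{\psi(x_i)-\tilde z_y}{p}\in R_1\,,
\]
and so $b_i-c_y\in D$. By Lemma~\ref{shift}, $\pi$ has a multiple selector.
\end{proof}

\begin{corollary}
Statement 4 of Theorem~\ref{ck} remains equivalent to \AC{} if it is restricted
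to real closed fields with a convex valuation whose value group is $\Q$.
\end{corollary}
\begin{proof}
Let $\pi$ be orderable, and apply the statement to the field $(K_\pi,w)$ of
Section~\ref{ip}. The constant term of the embedding is a map $\ell$ as in
Proposition~\ref{constant}. So $\pi$ has a selector, and \AC{} follows from
Lemma~\ref{reduce}.
\end{proof}

\begin{thebibliography}{FKK}
\bibitem[Bl]{Bl} A.~Blass, {\it Existence of bases implies the axiom of
choice}, in: Axiomatic Set Theory, Contemp.\ Math.\ {\bf 31} (1984), 31--33.
\bibitem[Ble]{Ble} M.~N.~Bleicher, {\it Some theorems on vector spaces and the
axiom of choice}, Fund.\ Math.\ {\bf 54} (1964), 95--107.
\bibitem[Bo]{Bo} S.~Boughattas, {\it R\'esultats optimaux sur l'existence d'une
partie enti\`ere dans les corps ordonn\'es}, J.~Symbolic Logic {\bf 58} (1993),
326--333.
\bibitem[Ca]{Ca} M.~Carl, {\it Structures associated with real closed fields
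and the axiom of choice}, Bull.\ Belg.\ Math.\ Soc.\ Simon Stevin {\bf 23}
(2016), 401--419.
\bibitem[Co]{Co} I.~S.~Cohen, {\it On the structure and ideal theory of
complete local rings}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 59} (1946), 54--106.
\bibitem[vdD]{vdD} L.~van den Dries, {\it Tame Topology and O-minimal
Structures}, London Math.\ Soc.\ Lecture Note Ser.\ {\bf 248}, Cambridge Univ.\
Press, 1998.
\bibitem[F]{F} A.~Fornasiero, {\it Embedding Henselian fields into power
series}, J.~Algebra {\bf 304} (2006), 112--156.
\bibitem[FKK]{FKK} A.~Fornasiero, F.-V.~Kuhlmann and S.~Kuhlmann, {\it Towers
of complements to valuation rings and truncation closed embeddings of valued
fields}, J.~Algebra {\bf 323} (2010), 574--600.
\bibitem[J]{J} T.~Jech, {\it The Axiom of Choice}, North-Holland, Amsterdam,
1973.
\bibitem[Ka]{Ka} I.~Kaplansky, {\it Maximal fields with valuations}, Duke
Math.~J.\ {\bf 9} (1942), 303--321.
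\bibitem[MR]{MR} M.-H.~Mourgues and J.-P.~Ressayre, {\it Every real closed
field has an integer part}, J.~Symbolic Logic {\bf 58} (1993), 641--647.
\bibitem[vN]{vN} J.~von Neumann, {\it Ein System algebraisch unabh\"angiger
Zahlen}, Math.\ Ann.\ {\bf 99} (1928), 134--141.
\bibitem[PS]{PS} A.~Pillay and C.~Steinhorn, {\it Definable sets in ordered
structures~I}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 295} (1986), 565--592.
\bibitem[Re]{Re} J.-P.~Ressayre, {\it Integer parts of real closed exponential
fields}, in: Arithmetic, Proof Theory, and Computational Complexity, Oxford
Logic Guides {\bf 23}, Oxford Univ.\ Press, 1993, 278--288.
\bibitem[Sh]{Sh} J.~C.~Shepherdson, {\it A non-standard model for a free
variable fragment of number theory}, Bull.\ Acad.\ Polon.\ Sci.\ {\bf 12}
(1964), 79--86.
\bibitem[Tr]{Tr} J.~K.~Truss, {\it The axiom of choice for linearly ordered
families}, Fund.\ Math.\ {\bf 99} (1978), 133--139.
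\bibitem[W]{W} A.~J.~Wilkie, {\it Model completeness results for expansions of
the ordered field of real numbers by restricted Pfaffian functions and the
exponential function}, J.~Amer.\ Math.\ Soc.\ {\bf 9} (1996), 1051--1094.
\end{thebibliography}
\end{document}
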